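\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\uA}{\underline A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\BB}{\mathbb B}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{CK}{Cauchy--Kovalevskaya theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{hypo}[theo]{Assumption}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\title{On Gevrey ill-posedness for scalar or degenerate transitions:\\ a short proof}
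\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study analytic first-order quasi-linear systems whose principal symbol has real
eigenvalues at time zero and non-real ones immediately afterwards. According to two
theorems of B.~Morisse [\emph{On hyperbolicity and Gevrey well-posedness. Part two},
arXiv:1611.08184], the flow is not H\"older continuous from $G^\sigma$ to $L^2$, for
$\sigma<1/3$ if the transition is smooth and for $\sigma<2/13$ if it is of degenerate
Airy type. We give one short proof of both theorems, valid for every $\sigma<1$, in any
dimension and for systems of any size. The solutions come from the classical local
Cauchy--Kovalevskaya theorem, by continuation across non-characteristic spheres. No
majorant spaces, propagator estimates or Airy functions are needed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

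\section{Introduction}

This paper is about the Cauchy problem
\begin{equation}\label{Cauchy}
 \p_tu=\sum_{j=1}^dA_j(t,x,u)\p_{x_j}u+f(t,x,u),\qquad u(0,x)=h(x),
\end{equation}
where $x\in\R^d$ and $u\in\R^N$. The coefficients are real, and analytic near the origin.
We suppose that $f(t,x,0)=0$, so that $u=0$ is a solution. We prove that this solution
is unstable under Gevrey perturbations when two eigenvalues of the principal symbol
leave the real axis at $t=0$. The assumptions and the result, Theorem~\ref{main}, are in
Section~\ref{s.results}. The proof takes up Sections~\ref{s.normal} to~\ref{s.below}.

\subsection{Background}

\subsubsection{M\'etivier's and Morisse's long-time constructions}

For initially elliptic systems, H\"older continuity of the flow was disproved by
M\'etivier \cite{Met} in Sobolev spaces and by Morisse \cite{Mor1} in Gevrey spaces.
Transitions to ellipticity were studied by Lerner, Morimoto and Xu \cite{LMX} for scalar
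equations. For systems in Sobolev spaces, they were studied by Lerner, Nguyen and Texier
\cite{LNT} and by Ndoumajoud and Texier \cite{NT}.

The Gevrey theorems that we reprove are those of Morisse \cite{Mor2}, whose argument is
the only earlier one we know. It bounds every Fourier mode of a model propagator, using
the Airy function in the stiff case. It then runs a contraction in the spaces of majorant
series built in \cite{Mor1}. The observation time is a power of the wavelength, and the
thresholds $1/3$ and $2/13$ come from balancing the remainders.

\subsubsection{Zerner's continuation theorem}

Holomorphic solutions of a linear equation extend across non-characteristic real
hypersurfaces. This is due to Zerner \cite{Zer}; see also Bony and Schapira \cite{BS},
\cite[Section 9.4]{Hor}, and Tsuno \cite{Tsu} for nonlinear equations. We apply Zerner's
argument, with the sweeping familiar from Holmgren's theorem, to the expansion of the
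solution in powers of its amplitude. Such expansions are a known way to pass from linear
to nonlinear instability. In \cite{GN,Bian} their convergence is proved with generator
functions.

\subsection{Overview of the paper}

\subsubsection{The argument}

We fix a small time scale $T$ \emph{before} sending the frequency parameter $\Lambda$ to
infinity. Constants may then depend on $T$ in any way, and compactness replaces most
estimates. The solution generated by an oscillating datum of amplitude $a$ is a series
$\sum a^nu_n$. For a constant $G>0$ and an arbitrarily small $\beta>0$ we show that
\[
 |u_n|\le e^{n\Lambda(G+\beta)}\ \text{ on a cone},\qquad
 |u_n|\le e^{n\Lambda(G/2+\beta)}\ \text{ near its base},
\]
and that $|u_1|\ge e^{\Lambda(G-\beta)}$ somewhere in the cone. The upper bounds use only
the characteristic set of the linearized system, and the lower bound is a linear
statement. For $a=e^{-\Lambda(G+4\beta)}$ the series converges. Its sum is
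$O(e^{-\Lambda G/2})$ at $t=0$ and reaches the size $e^{-5\Lambda\beta}$.

The oscillating datum is prescribed just \emph{after} the transition, where the
eigenvalues are simple, and $h$ is obtained by solving backwards. In this way only upper
bounds have to cross the turning point. Solving backwards from the transition was
proposed in \cite[Section 1.3]{Mor3}.

\subsubsection{Example: drift of the frequency}

Take $N=d=2$, $f=0$, $A_1=x_2I+tJ$ and $A_2=\diag(2,-2)$, where
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. This is a smooth
transition at the frequency $(1,0)$. The function $e^{i(x_1+(t-t_0)x_2)/\e}w(t)$ is a
solution if and only if
\[
 \e w'=i\big(tJ+(t-t_0)A_2\big)w .
\]
For $t_0=0$ there is no growth, because $J+A_2$ has eigenvalues $\pm\sqrt3$. So the data
$e^{ix_1/\e}\vec e$ used in \cite{Mor2} do not suffice when the trace of the symbol
depends on $x$. For $t_0>0$ there is growth near $t=t_0$. As in \cite{LNT}, one has to
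follow the frequency along the bicharacteristics. When $N>2$ each mode has its own
drift, and the variables of Section~\ref{s.variables} follow all of them.

\section{Main assumptions and results}\label{s.results}

\subsection{Branching eigenvalues}

The assumptions concern a single unit frequency $\xi_0$. We use orthonormal coordinates
$x=(x_1,x')$ in which $\xi_0=(1,0,\dots,0)$, and put
\[
 \uA_j(t,x)=A_j(t,x,0),\qquad \uA(t,x,\xi')=\uA_1(t,x)+\sum_{j\ge2}\xi_j\uA_j(t,x).
\]
If $d=1$, all primed variables are absent.

\begin{hypo}\label{h.double}
The eigenvalues of $\uA(0,0,0)$ are real. One of them, $\lambda_0$, is double, and the
others, $\lambda_1,\dots,\lambda_{N-2}$, are simple.
\end{hypo}

The spectral projectors then give a real, analytic, invertible matrix $Q(t,x,\xi')$ near
the origin such that
\[
 Q^{-1}\uA Q=\diag(\mu_0I_2+M,\ \mu_1,\dots,\mu_{N-2}),\qquad
 \operatorname{tr}M=0,\quad \mu_k(0)=\lambda_k .
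\]
We number the blocks by $k=0,\dots,N-2$ and write $\Delta=\det M$. Block $0$ has non-real
eigenvalues exactly where $\Delta>0$.

\subsection{The smooth and the stiff transition}

\begin{hypo}[Smooth transition]\label{h.smooth}
$M(0,x,0)=0$ for $x$ near $0$, and $\Delta(t,0,0)=\gamma_0^2t^2+O(t^3)$ with
$\gamma_0>0$.
\end{hypo}

\begin{hypo}[Degenerate Airy transition]\label{h.airy}
$\p_t\Delta(0)>0$ and $\Delta(0,x,0)=O(|x|^3)$.
\end{hypo}

These follow from the hypotheses of \cite{Mor2}. There the smooth case is defined by
$\Delta(t,x,0)=(t\delta(t,x))^2$ with $\delta(0,0)>0$, together with semi-simplicity of
the double eigenvalue at $t=0$. The Airy case is defined by $\p_t\Delta(0)>0$ and
$\Delta(0,x,0)=O(|x|^4)$. That paper also takes $f$ quadratic in $u$, whereas we only use
$f(t,x,0)=0$.

\subsection{Statement of the result}

The cones and Gevrey seminorms are those of \cite{Mor2}:
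\[
 \Omega_{R,\rho}=\{(t,x):\ t\ge0,\ R|x|_1+\rho t<1\},\qquad
 \|h\|_{\sigma,c,K}=\sup_{k\in\mathbb N^d}
 \frac{\|\p^kh\|_{L^\infty(K)}}{c^{|k|}\,|k|!^{1/\sigma}} .
\]
They may be taken in the original coordinates; the rotation above has no effect on the
proof.

\begin{theo}[Gevrey ill-posedness]\label{main}
Suppose that Assumption~\ref{h.double} holds, together with Assumption~\ref{h.smooth} or
Assumption~\ref{h.airy}. Let $\sigma\in(0,1)$, $c>0$, $\alpha\in(0,1]$, and let
$K\subset\R^d$ be compact. For small $\e>0$ there are real data
$h_\e\in G^\sigma(\R^d)$ and real analytic solutions $u_\e$ of \eqref{Cauchy} on cones
$\Omega_{R_\e,\rho_\e}$, with $R_\e^{-1}\to0$ and $\rho_\e^{-1}\to0$, such that
\begin{equation}\label{ratio}
 \lim_{\e\to0}\ \|u_\e\|_{L^2(\Omega_{R_\e,\rho_\e})}\big/\|h_\e\|_{\sigma,c,K}^\alpha
 =+\infty .
\end{equation}
Moreover $\|h_\e\|_{\sigma,c,K}\to0$ and $R_\e/\rho_\e\to0$, and the time of existence
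satisfies $\rho_\e^{-1}\ge\e^{(1-\sigma)/2}$.
\end{theo}

As in \cite{Mor2}, $\e$ is the wavelength. The quotient is read as $+\infty$ if its
denominator vanishes.

\begin{remark}
The two main theorems of \cite{Mor2} are the cases $\sigma<1/3$ (smooth) and
$\sigma<2/13$ (Airy). The property $R_\e/\rho_\e\to0$ says that the cones become flat, so
the growth is not due to waves entering through their sides.
\end{remark}

\paragraph{Conventions.}
There are three parameters, chosen in this order: $L$ large, $T$ small, $\Lambda$ large.
All statements below are made under this proviso. We put
\[
 \beta=L^{-1/2},\qquad \delta=L^{-4}.
\]
The constants $C$, and those in $O(\cdot)$, depend only on the system. The symbol
$o(\cdot)$ refers to $T\to0$ with $L$ fixed. The constants $C_T$ may depend on $L$ and
$T$, but not on $\Lambda$. Analytic functions are extended to complex arguments.

\section{Rescaling and reduction to a normal form}\label{s.normal}

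\subsection{The model symbol and its rate of growth}

The next lemma is the only place where the two transitions are told apart. Put $\nu=T$ in
the smooth case and $\nu=T^{1/2}$ in the Airy case, and let
\[
 S(t,x,\xi')=Q(t,x,\xi')\diag(1,T/\nu,1,\dots,1).
\]
Then $|S|\le C$ and $|S^{-1}\uA_jS|\le C\nu/T$.

\begin{lemma}\label{l.model}
For a suitable choice of $Q$, there is a real traceless $2\times2$ matrix $B(\tau,\eta)$,
affine in $(\tau,\eta)$, with $\det B(1,0)>0$, such that
\[
 (S^{-1}\uA S)(T\tau,x,T\eta)
 =\diag\big(\mu_0I_2+\nu B(\tau,\eta)+o(\nu),\ \mu_1,\dots,\mu_{N-2}\big)
\]
uniformly for $\tau$, $\eta$ and $x/\nu$ in bounded complex sets.
\end{lemma}

\begin{proof}
In the smooth case $M$ vanishes when $(t,\xi')=0$. We take
$B=\tau\p_tM(0)+\eta\cdot\nabla_{\xi'}M(0)$, and $\det B(1,0)=\gamma_0^2$.

In the Airy case $M(0)$ is nilpotent, and it is not zero since $\p_t\det M(0)\ne0$. Pick a
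real vector $w$ with $M(0)w\neq0$. Since $M^2=-\Delta I_2$, in the basis $(Mw,w)$ we have
$M=\left(\begin{smallmatrix}0&1\\-\Delta&0\end{smallmatrix}\right)$. Conjugation by
$\diag(1,\nu)$ turns this into
$\nu\left(\begin{smallmatrix}0&1\\-\Delta/T&0\end{smallmatrix}\right)$. Finally
$|x|^3=o(T)$, so that $\Delta/T=\tau\p_t\Delta(0)+\eta\cdot\nabla_{\xi'}\Delta(0)+o(1)$.
\end{proof}

Let $b_k=\nabla_{x'}\mu_k(0)$ be the drift of mode $k$. The polynomial
$\det B(\tau,(\tau-1)b_0)$ is positive at $\tau=1$. Hence there are
$0\le\tau_*<\tau_1\le1$ such that it is nonpositive on $[0,\tau_*)$ and positive on
$(\tau_*,\tau_1]$. For $s_0\in(\tau_*,\tau_1)$, put $s_1=\tau_1-s_0$,
$\eta_0=(s_0-1)b_0$, and
\[
 \cB(s)=B(s_0+s,\eta_0+sb_0),\qquad \gamma=\max(\det\cB,0)^{1/2},\qquad
 \Gamma(s)=\Big|\int_0^s\gamma\Big|,\qquad G=\Gamma(s_1).
\]
The eigenvalues of $\cB(s)$ have imaginary parts $\pm\gamma(s)$. We fix $s_0$, once and
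for all, so close to $\tau_*$ that
\begin{equation}\label{G}
 \Gamma(-s_0)\le G/2 .
\end{equation}
We extend $\cB$ by zero to an $N\times N$ matrix. Since $\gamma>0$ on $[0,s_1]$, there is
a smooth invertible matrix $Y(s)$ on that interval, acting only on block $0$, with
\begin{equation}\label{Y}
 iY^{-1}\cB Y=\diag(\gamma,-\gamma,0,\dots,0).
\end{equation}

\subsection{Variables that follow the frequency}\label{s.variables}

Choose $c_1>0$ and $g\in C_c^\infty(\R;\R^{d-1})$ such that, for each $k$, $g=b_k$ within
distance $2c_1$ of $-\lambda_k$. Choose a smooth $\chi:\R\to[0,1]$ that vanishes near $0$
and equals $1$ outside $(-1,1)$. For real $s,y$ let
\[
 \eta(s,y)=\eta_0+\chi(s/\delta)\,s\,g(y/s).
\]
This function is smooth, $|\eta-\eta_0|\le C|s|$, and $|\nabla\eta|\le C$. For
$\theta\in\C$ and $z=(z_1,z')\in\C^d$, define $\Psi(s,y,\theta,z)=(t,x)$ by
\begin{equation}\label{Psi}
 t=T(s_0+qs),\qquad x_1=T\big(qy+\nu\theta-\nu\,\eta(s,y)\cdot z'\big),\qquad x'=\nu z',
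\end{equation}
where $q=1+L^6\nu z_1$. We use $\Psi$ on the boxes
\[
 \cP_r=\{|s|\le1,\ |y|\le r\nu/T,\ |\theta|\le r,\ |z|\le r\}\subset\R^2\times\C^{1+d},
 \qquad r\le2L^2 .
\]
The map $\Psi$ is not injective, and it need not be. The variable $\theta$ measures $x_1$
on the scale at which analyticity is lost. Mode $k$ travels along the line
$y=-\lambda_ks$, and $T\eta$ is its transverse frequency there. The variable $z_1$ is a
dilation. As in the classical use of the scaling vector field, it controls each mode away
from its own line.

Let $\cL=\p_t-\sum\uA_j\p_{x_j}$. From now on $S$ and $\mu_k$ are evaluated at
$(\Psi,T\eta)$. For a holomorphic $\C^N$-valued function $v$ we write
$V_s=S^{-1}\p_s(v\circ\Psi)$, and similarly $V_y$, $V_\theta$ and $V_z=(V_{z_j})_j$.

\begin{prop}[Normal form]\label{p.normal}
For each $P\in\cP_{2L^2}$ there is a real matrix $D=\diag(D_0I_2,D_1,\dots,D_{N-2})$, with
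$|D|\le C$, such that every $v$ holomorphic near $\Psi(P)$ satisfies, at $P$,
\begin{equation}\label{normal}
 |V_s-DV_y-\cB(s)V_\theta|\le C\big(\delta+\kappa(s)|\Im z|\big)|V_\theta|
 +C|V_z|+C_T|\cL v|,
\end{equation}
where $\kappa(s)=\max(2-|s|/\delta,0)$.
\end{prop}

\begin{proof}
Subtracting from $v$ the function $t\,\cL v(\Psi(P))$, we may assume that $\cL v=0$ at
$\Psi(P)$. Put $W=TS^{-1}\p_tv$. The chain rule gives
\begin{gather*}
 V_\theta=T\nu S^{-1}\p_{x_1}v,\qquad
 V_{z_j}=\nu S^{-1}(\p_{x_j}-T\eta_j\p_{x_1})v\quad(j\ge2),\\
 V_s=qW-(\p_s\eta\cdot z')V_\theta,\qquad
 V_y=(q/\nu-\p_y\eta\cdot z')V_\theta,\qquad V_{z_1}=L^6(\nu sW+yV_\theta).
\end{gather*}
The equation reads
$\p_tv=\uA(t,x,T\eta)\p_{x_1}v+\sum_{j\ge2}\uA_j(\p_{x_j}-T\eta_j\p_{x_1})v$.
We mark blocks by a superscript, and set $B_0=B(s_0+s,\eta)$ and $B_k=0$ for $k\ge1$.
By Lemma~\ref{l.model},
\[
 W^k=\big(\mu_k/\nu+B_k+o(1)\big)V^k_\theta+O(|V_z|).
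\]
Both $\Im t$ and $\Im x_1$ are $o(\nu)$, and $\mu_k$ is real for real arguments. Therefore
$\Im\mu_k=\nu b_k\cdot\Im z'+o(\nu)$. Set
\[
 \dot\eta_k=\p_s\eta-\lambda_k\p_y\eta,\qquad
 D_k=\Re(\mu_k-\nu\dot\eta_k\cdot z')=\lambda_k+o(1).
\]
Substituting $W^k$ in the formulas for $V_s$ and $V_{z_1}$, we find
\begin{align}
 V_s^k-D_kV_y^k&=\big(B_k+i(b_k-\dot\eta_k)\cdot\Im z'+o(1)\big)V_\theta^k+O(|V_z|),
 \label{n1}\\
 (y+\lambda_ks)V_\theta^k&=L^{-6}V_{z_1}^k+o(1)\big(|V_\theta|+|V_z|\big).\label{n2}
\end{align}
Let $\mathcal E_k$ be the difference between $B_k+i(b_k-\dot\eta_k)\cdot\Im z'$ and block
$k$ of $\cB(s)$. We have $|\mathcal E_k|\le C(|s|+|\Im z|)\le CL^2$. There are three cases.
\begin{itemize}
\item If $|s|\le\delta$, then $|\mathcal E_k|\le C(\delta+\kappa|\Im z|)$.
\item If $|s|>\delta$ and $|y+\lambda_ks|\le c_1\delta$, then $\eta=\eta_0+sb_k$ near
$(s,y)$, so $\mathcal E_k=0$.
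\item If $|y+\lambda_ks|>c_1\delta$, then \eqref{n2} and $L^2=\delta L^6$ give
$|\mathcal E_kV_\theta^k|\le C|V_z|+o(1)|V_\theta|$.
\end{itemize}
In each case \eqref{n1} yields block $k$ of \eqref{normal}.
\end{proof}

\section{Existence of solutions and upper bounds}\label{s.above}

\subsection{Expansion in the amplitude}

The only existence theorem that we use is the following one.

\begin{CK}
Consider a system of the form \eqref{Cauchy} whose coefficients are holomorphic near
$(p_0,0)\in\C^{1+d}\times\C^N$. For every sufficiently small $r_0>0$, the following holds
whenever $|p-p_0|\le r_0$ and $0<r\le r_0$. Prescribe a datum on the complex hyperplane
$\{t=\mathrm{const}\}$ through $p$, holomorphic and bounded by $r_0$ within distance $r$
of $p$. Then there is a unique holomorphic solution on the ball of centre $p$ and radius
$r_0r$. It is bounded by $1$, and it depends holomorphically on any parameter on which the
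datum does.
\end{CK}

This is the classical theorem \cite[Chapter 3]{John}, whose constants depend only on
bounds for the coefficients and the datum. It is applied after the dilation
$(t,x)\mapsto p+r(t,x)$, under which those bounds are uniform.

Take first $p_0=0$. Let $U=\{x\in\C^d:|x|<r_0\}$, and let $\BB$ be the ball of centre
$(Ts_0,0)$ and radius $r_0^2$. It contains $\Psi(\cP_{2L^2})$. If $h$ is bounded and
holomorphic on $U$ and $a\in\C$ is small enough, the solution with $u(Ts_0,\cdot)=ah$
exists on $\BB$, and
\begin{equation}\label{series}
 u=\sum_{n\ge1}a^nu_n[h].
\end{equation}
Each $u_n[h]$ is holomorphic on $\BB$ and homogeneous of degree $n$ in $h$. By uniqueness
it is real at real points if $h$ is. The first term solves the linear problem
\begin{equation}\label{linear}
 \cL u_1=\p_uf(t,x,0)u_1,\qquad u_1(Ts_0,\cdot)=h .
\end{equation}
Suppose that $|u_n[h]|\le C_1^n$ for all $n$ on an open subset of $\BB$. Then, by analytic
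continuation in $a$, the series \eqref{series} solves the system there as soon as $C_1|a|$
is below a constant that depends only on the system.

\begin{defi}
Let $\omega\subset U$ be open and nonempty. The open set $E(\omega)$ consists of the
points of $\BB$ that have a neighbourhood on which
\[
 |u_n[h]|\le\big(C_1\sup\nolimits_\omega|h|\big)^n
\]
for some constant $C_1$ independent of $n$ and $h$.
\end{defi}

A covector $\zeta=(\zeta_0,\dots,\zeta_d)\in\C^{1+d}\setminus\{0\}$ is called
\emph{characteristic} at $p$ if $\det(\zeta_0I-\sum_{j\ge1}\zeta_j\uA_j(p))=0$. The
product $\zeta\cdot p$ is bilinear.

\begin{lemma}[after Zerner]\label{l.zerner}
{\rm(i)} Every point $(Ts_0,x)\in\BB$ with $x\in\omega$ belongs to $E(\omega)$.

{\rm(ii)} Suppose that an open ball contained in $E(\omega)$ has a boundary point
$p\in\BB\setminus E(\omega)$, with outer unit normal $\mathbf n\in\C^{1+d}$. Then
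$\bar{\mathbf n}$ is characteristic at $p$.
\end{lemma}

\begin{proof}
By homogeneity we may take $\sup_\omega|h|=1$. For (i), apply the Cauchy--Kovalevskaya
theorem at $(Ts_0,x)$ and then Cauchy's inequalities in $a$.

For (ii), suppose that $\bar{\mathbf n}$ is not characteristic. Take unitary coordinates
$(\tilde t,\tilde x)$ centred at $p$, with $\tilde t=\bar{\mathbf n}\cdot((t,x)-p)$. Near
$(p,0)$ the system can be solved for $\p_{\tilde t}u$, so the Cauchy--Kovalevskaya theorem
applies in these coordinates, with some constant $\tilde r_0$. The ball is
$\{|\tilde t+\varrho|^2+|\tilde x|^2<\varrho^2\}$. For small $r$ it contains the compact
set $\{\tilde t=-\tilde r_0r/2,\ |\tilde x|\le r\}$. Hence there is $a_0>0$, independent
of $h$, such that for $|a|<a_0$ the series \eqref{series} converges and is bounded by
$\tilde r_0$ on this set.

Take its sum as a datum. We get a solution that is holomorphic in $|a|<a_0$ and bounded
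by $1$, on a ball of radius $\tilde r_0r$ that contains $p$. For $a$ near $0$ it agrees
with \eqref{series}, by uniqueness. Cauchy's inequalities give $|u_n[h]|\le a_0^{-n}$ near
$p$. Thus $p\in E(\omega)$, a contradiction.
\end{proof}

\subsection{Domain of dependence}

\begin{prop}\label{p.dependence}
Let $P_*=(s_*,y_*,\theta_*,z_*)\in\cP_{L^2}$. Suppose that $\omega$ contains the
$x$-component of $\Psi(P)$ for every $P\in\cP_{2L^2}$ with $s=0$ and
$|\Im(\theta-\theta_*)|\le\Gamma(s_*)+\beta$. Then $\Psi(P_*)\in E(\omega)$.
\end{prop}

\begin{proof}
\emph{Step 1: characteristic covectors.} For $P\in\cP_{2L^2}$ and $\zeta\in\C^{1+d}$, write
$\zeta_s=\zeta\cdot\p_s\Psi(P)$, and similarly $\zeta_y,\zeta_\theta,\zeta_z$. Let
$X=(y,\Re\theta,z)$, seen as a real vector. The gradient of $\Im(\zeta\cdot\Psi)$ in the
variables $(s,\Im\theta,X)$ is $(\Im\zeta_s,\Re\zeta_\theta,\zeta_X)$, where
$|\zeta_X|=|(\Im\zeta_y,\Im\zeta_\theta,\zeta_z)|$.

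Let $\zeta$ be characteristic at $\Psi(P)$. Then there is $w\neq0$ such that
$v=(\zeta\cdot(t,x))\,S(P)w$ satisfies $\cL v=0$ at $\Psi(P)$. By \eqref{normal},
\[
 |(\zeta_s-\zeta_yD-\zeta_\theta\cB)w|\le r|w|,\qquad
 r=C(\delta+L^2\kappa)|\zeta_\theta|+C|\zeta_z| .
\]
Keep a block $k$ in which $|w^k|$ is largest. In a unitary triangular form one sees that,
at a distance $\varrho>|\zeta_\theta|/L$ from its spectrum, block $k$ of
$\zeta_\theta\cB$ has a resolvent of norm at most
$1/\varrho+C|\zeta_\theta|/\varrho^2\le CL/\varrho$. So $\zeta_s-D_k\zeta_y$ lies within
$|\zeta_\theta|/L+CLr$ of that spectrum. Taking imaginary parts, we obtain
\begin{equation}\label{char}
 |\Im\zeta_s|<\gamma_1(s)|\Re\zeta_\theta|+\gamma_2(s)|\zeta_X|,
\end{equation}
with the continuous speeds
\[
 \gamma_1=\gamma+C(L^{-1}+L^3\kappa),\qquad \gamma_2=C(L+L^3\kappa).
\]
The inequality is strict after enlarging $C$, because its right-hand side is not zero.
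Indeed $\zeta_\theta=\zeta_z=0$ would give $\zeta_1=\dots=\zeta_d=0$, and then
$\zeta_0=0$.

\smallskip
\emph{Step 2: sweeping.} We assume $s_*\ge0$; the other case is symmetric. Consider the
compact set
\[
 \cK=\Big\{0\le s\le s_*,\quad |\Im(\theta-\theta_*)|\le\int_s^{s_*}\gamma_1,\quad
 |X-X_*|\le\int_s^{s_*}\gamma_2\Big\}.
\]
Since $\int\kappa=4L^{-4}$, the two integrals are at most $\Gamma(s_*)+C/L$ and $CL$. So
$\cK\subset\cP_{2L^2}$, and $\Psi$ maps $\cK\cap\{s=0\}$ into $E=E(\omega)$ by
Lemma~\ref{l.zerner}(i).

Suppose that $\Psi(\cK)$ meets the closed set $E^c=\C^{1+d}\setminus E$, and let $\bar s>0$
be the least value of $s$ at which it does. For $s'<\bar s$, minimize $|\Psi(P)-p|$ over
$P\in\cK\cap\{s\le s'\}$ and $p\in E^c$. The minimum is positive and tends to $0$ as
$s'\uparrow\bar s$. For $s'$ near $\bar s$ we therefore have $s>0$ at $P$, and $p\in\BB$.
Let $\mathbf n$ be the unit vector from $\Psi(P)$ to $p$. The open ball with centre
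$\Psi(P)$ and radius $|\Psi(P)-p|$ lies in $E$. By Lemma~\ref{l.zerner}(ii),
$\zeta=i\bar{\mathbf n}$ is characteristic at $p$.

Now move $P$ so that $s$ decreases at unit speed, while $\Im\theta$ and $X$ move in any
fixed directions at speeds $\gamma_1$ and $\gamma_2$. The point stays in $\cK$, so its
image comes no closer to $p$. Hence $\Im(\zeta\cdot\Psi)$, which is the Euclidean product
of $\mathbf n$ and $\Psi$, has a nonpositive initial derivative. With the best choice of
directions this says
\[
 -\Im\zeta_s+\gamma_1|\Re\zeta_\theta|+\gamma_2|\zeta_X|\le0 .
\]
Let $s'\uparrow\bar s$ along a sequence for which $P$ and $\zeta$ converge. In the limit
$\zeta$ is characteristic at $\Psi(P)$, and the last inequality contradicts \eqref{char}.
So $\Psi(\cK)\subset E$, and $P_*\in\cK$.
\end{proof}

\subsection{Highly oscillating data}

Let $\vec e_+$ be the first column of $Y(0)$ and $\vec e_-$ its complex conjugate. We set
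\[
 \varphi(x)=\frac{x_1+T\eta_0\cdot x'}{T\nu},\qquad \psi_\pm=\pm i\varphi-\nu\varphi^2,
 \qquad h^\pm(x)=e^{\Lambda\psi_\pm(x)}S(Ts_0,x,T\eta_0)\,\vec e_\pm .
\]
The data $h^1=(h^++h^-)/2$ and $h^2=(h^+-h^-)/(2i)$ are real for real $x$. Their
wavelength in $x_1$ is $\e=T\nu/\Lambda$. Let $Z$ be the real cylinder
\[
 Z=\{0\le t\le T(s_0+s_1),\ |x|\le L^2\nu/2\}.
\]

\begin{coro}[Upper bounds]\label{c.upper}
{\rm(i)} For $h\in\{h^1,h^2\}$ and all $n\ge1$,
\[
 |u_n[h]|\le e^{n\Lambda(G+3\beta)}\ \text{ near }Z,\qquad
 |u_n[h]|\le e^{n\Lambda(G/2+3\beta)}\ \text{ near }Z\cap\{t=0\},
\]
on complex neighbourhoods that do not depend on $\Lambda$ or $n$.

{\rm(ii)} On $\cP_{L^2}\cap\{0\le s\le s_1\}$ we have
$|e^{-i\Lambda\theta}\,u_1[h^+]\circ\Psi|\le e^{\Lambda(G+1)}$.
\end{coro}

\begin{proof}
On $\cP_{2L^2}\cap\{s=0\}$ we have $\varphi=qy/\nu+\theta$. Hence
\begin{equation}\label{phase}
 \Re\psi_\pm\le\mp\Im\theta+CL^8|y|-\frac{y^2}{2\nu}+o(1)\le\mp\Im\theta+o(1).
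\end{equation}
Each point of $Z$ is the image of a real point of $\cP_{L^2}$ with $\theta=z_1=0$ and
$s=t/T-s_0$. To see this, take $z'=x'/\nu$ and solve \eqref{Psi} for $y$ by the
intermediate value theorem. By \eqref{G} we have $\Gamma(s)\le G$, and $\Gamma(s)\le G/2$
if $t=0$. So \eqref{phase} and Proposition~\ref{p.dependence} give $Z\subset E(\omega)$ for
\[
 \omega=\{x\in U:\ \Re\psi_+<G+2\beta,\ \Re\psi_-<G+2\beta\}.
\]
The same holds for $Z\cap\{t=0\}$, with $G/2$ in place of $G$. These sets do not depend on
$\Lambda$. Part (i) follows by compactness, the constants being absorbed by
$e^{\Lambda\beta}$.

For (ii), apply Proposition~\ref{p.dependence} at each point $P_*$ with
$\omega=\{x\in U:\Re\psi_+<G+2\beta-\Im\theta_*\}$. On a neighbourhood of $P_*$
independent of $\Lambda$, the quantity in (ii) is then at most a constant times
$e^{\Lambda(G+3\beta)}$. We conclude again by compactness.
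\end{proof}

\section{Estimates from below and Hadamard instability}\label{s.below}

\subsection{Growth of the linear solution}

We need a classical inequality of Bernstein type.

\begin{lemma}\label{l.bernstein}
Let $\phi$ be holomorphic near the disc $\{|w|\le L\}\subset\C$, and let $H\ge1$. If
$|\phi|\le m$ on $[-L,L]$ and $|\phi|\le me^H$ on the disc, then $|\phi'(0)|\le e^2Hm/L$.
\end{lemma}

\begin{proof}
Scale to $L=1$. In the upper and lower half discs, the harmonic measure of the semicircle
is $\frac2\pi|\arg\frac{1+w}{1-w}|\le2|w|$. Since $\log|\phi|$ is subharmonic,
$|\phi(w)|\le me^{2H|w|}$. Apply Cauchy's inequality on the circle $|w|=1/H$.
\end{proof}

As in Mizohata's method \cite{Miz}, we compare the unstable component with all the others.

\begin{prop}[Lower bound]\label{p.lower}
There is a real point $p_\Lambda=(t,x)$, with $t/T=s_0+s_1-\beta+o(1)$ and $|x|\le CL\nu$,
at which $|u_1[h^+]|\ge e^{\Lambda(G-C\beta)}$.
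\end{prop}

\begin{proof}
Let $v=u_1[h^+]$, $w=(y,\theta,z)$ and $H=G+2$. For $0\le s\le s_1$ put
\[
 F(s,w)=\exp\big(-i\Lambda\theta-\Lambda H\,w\cdot w/L^2\big)\;Y^{-1}S^{-1}(v\circ\Psi).
\]
This function is holomorphic in $(\theta,z)$. Taking maxima over real $|w|\le2L$, define
the Lipschitz functions
\[
 m_1(s)=\max_w|F_1|,\qquad m_2(s)=\max_w\max\big(\tfrac12,|F_2|,\dots,|F_N|\big).
\]
By the choice of $h^+$ we have $m_1(0)=1$ and $m_2(0)=1/2$. Let $I\subset[0,s_1]$ be the
largest interval containing $0$ on which $m_1\ge m_2$, and let $s\in I$.

Corollary~\ref{c.upper}(ii) has two consequences. First, $|F|<1/2$ for real $w$ with
$L\le|w|\le2L$. Second, $|F|\le m_1e^{2H\Lambda}$ when $y$ is real, $|w|\le2L$ and
$|\Im w|\le L$. Lemma~\ref{l.bernstein}, used in each of the variables $\theta$ and $z_j$,
therefore gives
\[
 |\p_\theta F|+|\p_zF|\le C\Lambda m_1/L\qquad\text{for real }|w|\le L .
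\]
At these real points we rewrite \eqref{normal} in terms of $F$. The term with $\Im z$
vanishes. Derivatives of the Gaussian factor contribute $O(\Lambda m_1/L)$. Derivatives of
$S$ and $Y$ contribute at most $C_Tm_1$, and so does $\cL v$ by \eqref{linear}. Thus,
after multiplication by the exponential factor and by $Y^{-1}$, the vectors
$V_s,V_y,V_\theta,V_z$ become $\p_sF,\ \p_yF,\ i\Lambda F,\ 0$, up to errors
$O(\Lambda m_1/L)$. Since $Y$ commutes with $D$, \eqref{Y} gives
\begin{equation}\label{ode}
 \big|\p_sF-D\p_yF-\Lambda\diag(\gamma,-\gamma,0,\dots,0)F\big|\le C\Lambda m_1/L .
\end{equation}

Suppose that $m_1$ or $m_2$ is attained by $|F_j|$ at $w$. Then $|w|<L$, so $\p_y|F_j|=0$
there. Because $D$ is real and diagonal, the term $D\p_yF$ does not contribute to
$\p_s|F_j|$. Wherever the maximum is differentiable in $s$, its derivative equals this
$\p_s|F_j|$. Also $m_2'=0$ almost everywhere on $\{m_2=1/2\}$. So \eqref{ode} gives,
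almost everywhere on $I$,
\[
 m_1'\ge\Lambda(\gamma-C/L)\,m_1,\qquad m_2'\le C\Lambda m_1/L .
\]
As $\min_{[0,s_1]}\gamma>0$ and $L$ is large, $m_1-m_2$ is nondecreasing on $I$. It
therefore stays at least $1/2$, and $I=[0,s_1]$. Integrating the first inequality, we get
$m_1(s_1-\beta)\ge e^{\Lambda(G-C\beta)}$.

Take $p_\Lambda=\Psi(s_1-\beta,w)$, where $w$ realizes this maximum. Its position follows
from \eqref{Psi} and $|w|<L$. The exponential factor has modulus at most $1$ at real
points, so $|v(p_\Lambda)|\ge C_T^{-1}m_1(s_1-\beta)$. We absorb $C_T$ by enlarging $C$.
\end{proof}

\subsection{Conclusion: proof of Theorem~\ref{main}}

Put $\rho^{-1}=T(s_0+s_1)$, $R^{-1}=L^2\nu/2$ and $\Omega=\Omega_{R,\rho}$. Then
$\Omega\subset Z$ and $R/\rho\le2L^{-2}$. The point $p_\Lambda$ lies in $\Omega$, since
there
\[
 R|x|_1+\rho t\le C/L+1-\beta+o(1)<1 .
\]

\emph{The solution.} We have $u_1[h^+]=u_1[h^1]+iu_1[h^2]$. By Proposition~\ref{p.lower},
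one of the two real data, which we call $h^j$, satisfies
$|u_1[h^j](p_\Lambda)|\ge e^{\Lambda(G-\beta')}$. Here $\beta'=C\beta\ge3\beta$. Define
\[
 u=\sum_{n\ge1}a^nu_n[h^j],\qquad a=e^{-\Lambda(G+4\beta')} .
\]
By Corollary~\ref{c.upper}(i), the $n$-th term is at most $e^{-3n\Lambda\beta'}$ on a fixed
complex neighbourhood of $Z$. So $u$ is a real analytic solution on $Z$, and
\[
 |u(p_\Lambda)|\ge e^{-5\Lambda\beta'}-2e^{-6\Lambda\beta'}\ge\tfrac12e^{-5\Lambda\beta'} .
\]
Cauchy's inequalities give $|\nabla_{t,x}u|\le1$ on $Z$. Hence $|u|\ge r$ at the points of
$\Omega$ within distance $r=\frac14e^{-5\Lambda\beta'}$ of $p_\Lambda$. Since $\Omega$ is
convex, these points form a set of measure at least $C_T^{-1}r^{d+1}$. Therefore
\begin{equation}\label{big}
 \|u\|_{L^2(\Omega)}\ge C_T^{-1}e^{-5(d+3)\Lambda\beta'/2}.
\end{equation}

\emph{The datum.} By the second bound in Corollary~\ref{c.upper}(i), we have
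$|u(0,\cdot)|\le2e^{-\Lambda G/2}$ on a fixed complex neighbourhood of the real ball
$\{|x|\le R^{-1}\}$. Take $\sigma'\in(\sigma,1)$. Fix a real cut-off
$\chi_0\in G^{\sigma'}(\R^d)$ that equals $1$ on this ball and has compact support in that
neighbourhood. Then $u$ solves \eqref{Cauchy} on $\Omega$ with the datum
$h=\chi_0\,u(0,\cdot)$. Cauchy's inequalities and Leibniz's rule give
$|\p^kh|\le C_T^{|k|+1}|k|!^{1/\sigma'}e^{-\Lambda G/2}$ on $\R^d$. Since
$1/\sigma'<1/\sigma$,
\begin{equation}\label{small}
 \|h\|_{\sigma,c,K}\le C_T\,e^{-\Lambda G/2},
\end{equation}
where the constants $C_T$ now also depend on $\sigma$ and $c$.

\emph{The limit.} The constant $G$ does not depend on $L$, so $5(d+3)\beta'<\alpha G$ for
large $L$. By \eqref{big} and \eqref{small}, the quotient in \eqref{ratio} then tends to
infinity as $\e=T\nu/\Lambda\to0$, on the fixed cone $\Omega$.

It remains to shrink the cones. For each large integer $L$, choose an admissible $T$ with
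$R^{-1},\rho^{-1}\le1/L$. Then choose $\e_L$, decreasing to $0$ as $L\to\infty$, such that
for all $\e\le\e_L$ the quotient is at least $L$, the seminorm \eqref{small} is at most
$1/L$, and $\e^{(1-\sigma)/2}\le\rho^{-1}$. For $\e_{L+1}<\e\le\e_L$, let $u_\e$, $h_\e$,
$R_\e$ and $\rho_\e$ be given by the construction with these $L$ and $T$. This family has
all the properties stated in Theorem~\ref{main}. \qed

\end{document}
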